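\documentclass[conference]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{graphicx}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}_2}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\RP}[1]{\mathbb{R}P^{#1}}
\newcommand{\RPinf}{\mathbb{R}P^{\infty}}
\newcommand{\CPinf}{\mathbb{C}P^{\infty}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
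\newcommand{\push}{\mathsf{push}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\south}{\mathsf{S}}
\DeclareMathOperator*{\ujoin}{\raisebox{-0.4ex}{\scalebox{1.9}{$\ast$}}}

\begin{document}

\title{Hopf invariant one via unordered joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Adams' theorem on the Hopf invariant implies that a sphere can be an H-space only in dimensions $0$, $1$, $3$ and $7$. Proving this in homotopy type theory has been an open problem: the standard arguments need K-theory or resolutions over the Steenrod algebra, and the synthetic results available so far exclude no dimension of the form $2^k-1$. We prove the full theorem in homotopy type theory, without classical axioms. The main tool is the unordered join, which Ljungström and Wärn used to study the Steenrod squares. We apply it to a twisted family of spheres and thereby reduce the theorem to a short calculation with polynomials. An external argument supplies an H-space structure on the $7$-sphere, so that the whole classification of spheres with an H-space structure is derivable.
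\end{abstract}

\section{Introduction}
\label{sec:intro}

Synthetic homotopy theory develops algebraic topology inside homotopy type theory (HoTT)~\cite{HoTT13}, where spaces are primitive objects and every construction is homotopy invariant. A theorem proved in this way is constructive and holds in every model of the theory. The price is that point-set models, and many arguments involving infinitely many coherences, are unavailable. A classical theorem may therefore need a quite different proof.

An early success of the subject was the construction of the Hopf fibration from the H-space structure on $\sphere{1}$~\cite[Section 8.5]{HoTT13}. Buchholtz and Rijke~\cite{BR18} later did the same for $\sphere{3}$. Classically the list ends with $\sphere{7}$, because Adams~\cite{Adams60} showed that there is no map $\sphere{2n-1}\to\sphere{n}$ of Hopf invariant one for $n>8$. Showing in HoTT that no further sphere is an H-space has been listed as an open problem since at least 2018~\cite{Wiki}. This paper solves that problem.

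Brunerie~\cite[Section 5.4]{Brunerie16} defined the Hopf invariant in HoTT and proved that it vanishes for odd $n$ and takes the value $2$ for even $n$. Ljungström and Wärn~\cite{LW25} proved the Adem relations. They do not discuss this problem, but their result makes Adem's argument~\cite{Adem52} available, and it shows that $n$ must be a power of two. Later work has added the James--Hopf map~\cite{Cagne26}, Euler classes and vector fields on spheres~\cite{BCM26}, and products in the Serre spectral sequence~\cite{Kryazhev26}. To our knowledge, however, no power of two has been excluded in HoTT. The standard proofs are hard to import. That of Adams and Atiyah~\cite{AA66} rests on vector bundles and Bott periodicity. The original proof, like the short spectral sequence argument recently recalled by May~\cite{May26}, rests on the cohomology of Eilenberg--MacLane spaces and on homological algebra over the Steenrod algebra.

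We use instead the method of Ljungström and Wärn. They perform constructions over an arbitrary 2-element type $Y$, and they express the statement that one of $Y$ many things vanishes by an \emph{unordered join}. Their key lemma is a Fubini map which interchanges two such joins, and their argument is arranged so that no property of this map is ever needed. They apply it to cup products. We apply it to the diagonal of a sphere which is itself twisted by a second 2-element type, and obtain the following. Here $C_f$ is the cofibre of $f$.

\begin{theorem}[Hopf invariant one]
\label{thm:main}
The following statements are provable in HoTT.
\begin{itemize}[leftmargin=2.2em]
\item[\textnormal{(H)}] For all $n\geq2$, if $f:\sphere{2n-1}\to_\pt\sphere{n}$ has odd Hopf invariant, then $n\in\{2,4,8\}$.
\item[\textnormal{(S)}] For all $n,N\geq1$ and $f:\sphere{N+n-1}\to_\pt\sphere{N}$, if $\Sq^n$ is non-zero on $H^N(C_f,\bZ/2)$, then $n\in\{1,2,4,8\}$.
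\end{itemize}
\end{theorem}

The quantifiers are internal, so this is one proof for all dimensions. We use neither excluded middle, nor choice, nor Whitehead's principle. The proofs are written in the informal style of~\cite{HoTT13} and have not been formalised.

\subsection{Contributions and outline}

The classical content of Theorem~\ref{thm:main} is due to Adams. Our contribution is a proof within HoTT. Section~\ref{sec:background} sets up projective spaces and unordered smash squares. Section~\ref{sec:hopf} proves Theorem~\ref{thm:main} from one statement about products of projective spaces, which we call the axial theorem. That statement is proved in Section~\ref{sec:axial}, where the unordered joins do their work. Section~\ref{sec:seven} gives the external argument for $\sphere{7}$, and Section~\ref{sec:hspaces} classifies the spheres which are H-spaces. We close with some questions in Section~\ref{sec:conclusion}.

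Several classical ideas guided the argument. Obstructing multiplications by means of axial maps of projective spaces goes back to Hopf~\cite{Hopf41}. The link between the Hopf invariant and fibre homotopy trivialisations over projective spaces comes from work of James and Atiyah~\cite{James76,Atiyah61}. Reading Euler classes off the equivariant diagonal is a theme of Crabb's $\bZ/2$-homotopy theory~\cite{Crabb80,CR17}. Our obstruction is modelled on the Brown--Peterson obstructions to axial maps of Astey and Davis~\cite{Astey80,Davis84}. We replace Brown--Peterson theory by the fibre of three Milnor primitives~\cite{Milnor58}, and its formal group law by a case of Lazard's cocycle lemma~\cite{Lazard55}. No result of these works is assumed.

\subsection{Notation and basic definitions}

We use univalence, natural numbers, pushouts and truncations. The facts listed here are standard; see~\cite{HoTT13,Brunerie16,vanDoorn18,LM24}.

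\paragraph{Types} We write $(a:A)\to B(a)$ and $(a:A)\times B(a)$ for dependent products and sums, and $\two$ for $\{0,1\}$. When the goal is a proposition, we use merely existing data without comment.

\paragraph{Pointed maps} The type $A\to_\pt B$ is pointed by the constant map $0$. A map $h$ into a pointed type is \emph{null} if we are given paths $h(a)=\pt$ for all $a$. A pointed map which is null is equal to $0$: compose all the given paths with one loop, chosen to correct the path at the basepoint.

\paragraph{Connectedness} A type is $k$-connected if its $k$-truncation is contractible, and a map is $k$-connected if its fibres are. Such maps are closed under composition and cobase change. They induce isomorphisms on $\pi_i$ for $i\leq k$, surjections on $\pi_{k+1}$, and equivalences on maps into $k$-types. By the Freudenthal theorem, $\sphere{r}\to\Omega^j\sphere{r+j}$ is $(2r-2)$-connected for $r\geq1$.

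\paragraph{Pushouts} The suspension $\Sigma A$ has poles $\north$ and $\south$ and is pointed at $\north$. The join is written $A*B$, and we put $A^{*1}\coloneqq A$ and $A^{*(r+1)}\coloneqq A*A^{*r}$. The smash product $A\wedge B$ is the cofibre of $A\vee B\to A\times B$, with quotient map $\langle-,-\rangle$. It preserves cofibre sequences in each variable.

\paragraph{Spheres} An \emph{$r$-sphere} is a type merely equivalent to $\sphere{r}$. For $r\geq1$, the degree of a map of $r$-spheres can be read off from $\pi_r$ or from $H^r(-,\bZ)$, and a map of degree $\pm1$ is an equivalence. The type $\sphere{r}\wedge\sphere{r}$ is a $2r$-sphere whose top cohomology is generated by the external square of a generator. In particular, $g\wedge g$ has degree $\deg(g)^2$.

\paragraph{Cohomology} We set $H^j(B,G)\coloneqq\lVert B\to K(G,j)\rVert_0$ and $K_j\coloneqq K(\bZ/2,j)$. Omitted coefficients are $\bZ/2=\bF$. Pointed maps $K(G,j)\to_\pt K(G',j)$ correspond to homomorphisms~\cite{BDR18}. If $A$ is a pointed $r$-sphere, then $A\to_\pt K_r$ is a set with exactly one non-zero element $\iota$, and the \emph{Thom isomorphism} is the equivalence
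\begin{equation}\label{eq:thom}
K_j\simeq(A\to_\pt K_{j+r}),\qquad z\mapsto z\smile\iota(-).
\end{equation}
We also use the Gysin sequence of a family of spheres. It exists with coefficients $\bZ/2$ over any connected base, and with coefficients in any commutative ring over a simply connected base~\cite[Section 6.1]{Brunerie16},~\cite{LM24}.

\section{Projective spaces and unordered squares}
\label{sec:background}

Let $\RPinf\coloneqq(X:\UU)\times\lVert X\simeq\two\rVert$, pointed at $\two$. This type is connected, so a proposition about $X:\RPinf$ can be checked at $X=\two$. The type $(X:\RPinf)\times X$ is contractible, and there is a pointed equivalence $t:\RPinf\simeq K_1$~\cite{BR17}. For $X,Y:\RPinf$ we define a third 2-element type
\[
X\otimes Y\coloneqq(X\simeq Y),
\]
which plays the role of the tensor product of line bundles. We have $\two\otimes Y\simeq Y$ and $X\otimes\two\simeq X$.

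\subsection{Basic facts about projective spaces}

For $X:\RPinf$, the join $X^{*r}$ is an $(r-1)$-sphere. We put
\[
\RP{r-1}\coloneqq(X:\RPinf)\times X^{*r},\qquad \CPinf\coloneqq K(\bZ,2).
\]
Restriction to $\RP{r-1}$ always means composition with the first projection. The following notion will be our substitute for cellular approximation.

\begin{definition}
A type $B$ has \emph{dimension at most $d$} if, for every $k\geq-1$ and every family $F$ of $(k+d)$-connected types over $B$, the type $(b:B)\to F(b)$ is $k$-connected.
\end{definition}

\begin{lemma}\label{lem:dim}\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The types $\sphere{d}$ and $\RP{d}$ have dimension at most $d$. The cofibre of a map $\sphere{2n-1}\to\sphere{n}$ has dimension at most $2n$.
\item Every family of $(n-2)$-connected types over $\RP{n-1}$ merely has a section.
\item Let $A$ be pointed of dimension at most $d$, where $d\geq1$. If $p:E\to_\pt E'$ is $(k+d)$-connected, then the induced map $(A\to_\pt E)\to(A\to_\pt E')$ is $k$-connected.
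\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A$ and $B$ have dimensions at most $d$ and $d+1$. Let $F$ be a family of $(k+d+1)$-connected types over the cofibre of a map $A\to B$. Its type of sections is the pullback of
\[
\textstyle\prod_B F\longrightarrow\prod_A F\longleftarrow F(\pt).
\]
The outer types are $k$-connected and the middle one is $(k+1)$-connected, so the pullback is $k$-connected. Hence the cofibre has dimension at most $d+1$.

The types $\one$ and $\sphere{0}$ have dimension at most $0$, so this proves (a) for spheres and for the cofibre. The type $\RP{0}$ is contractible. Since sums commute with pushouts, $\RP{r}$ is the pushout of
\[
(X:\RPinf)\times X\leftarrow(X:\RPinf)\times X\times X^{*r}\to\RP{r-1}.
\]
The left type is contractible, and so the middle one is $\two^{*r}\simeq\sphere{r-1}$. Induction completes (a), and (b) is the case $k=-1$.

In (c), the fibre over $h$ is the type of pointed sections of $a\mapsto\fib_p(h(a))$. This is a fibre of evaluation at the basepoint, which maps a $k$-connected type to a $(k+1)$-connected type. It is therefore $k$-connected.
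\end{proof}

Let $c\in H^2(\CPinf,\bZ)$ be the class of the identity. We use the same name for an integral class and its reductions.

\begin{lemma}\label{lem:cohomology}
For any type $B$, any $r\geq2$ and $\Lambda\in\{\bZ/2,\bZ/4\}$,
\begin{align*}
H^*(B\times\RPinf)&\cong H^*(B)[t],\\
H^*(B\times\RP{r-1})&\cong H^*(B)[t]/(t^r),\\
H^*(B\times\CPinf,\Lambda)&\cong H^*(B,\Lambda)[c].
\end{align*}
\end{lemma}
\begin{proof}
Suppose first that $B=\one$. The first line is~\cite[Lemma 15]{LW25}. The third follows from the Gysin sequence of the path fibration of $\CPinf$, whose fibres are circles. For the second, use the Gysin sequence of $X\mapsto X^{*r}$. We have $H^r(\RP{r-1})=0$ by Lemma~\ref{lem:dim}(a), so the Euler class is $t^r$. Multiplication by $t^r$ is injective, and the claim follows.

Now let $P$ be one of the three projective spaces, with $\Lambda=\bZ/2$ in the real cases. Let $z_i$ be the monomials forming a basis of $H^*(P,\Lambda)$, and consider
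\[
\textstyle\prod_{|z_i|\leq j}K(\Lambda,j-|z_i|)\to(P\to K(\Lambda,j)),
\]
given by $(b_i)\mapsto\sum_i b_i\smile z_i(-)$. This map is additive and bijective on $\pi_0$. As cup products commute with looping, its loop map is the corresponding map for $j-1$. By induction on $j$ it is an equivalence. Applying $\lVert B\to-\rVert_0$ gives the lemma.
\end{proof}

We write $H^*(\RPinf\times\RPinf)=\bF[s,t]$, with $s$ coming from the first factor and $t$ from the second. Restriction to the two axes shows that
\begin{equation}\label{eq:tensor}
(X,Y)\mapsto t(X\otimes Y)\quad\text{represents}\quad s+t.
\end{equation}

\subsection{Unordered joins and smash squares}

\begin{definition}[Ljungström and Wärn~\cite{LW25}]
For $Y:\RPinf$ and $A:Y\to\UU$, the \emph{unordered join} $\ujoin_{y:Y}A(y)$ is the pushout of the evaluation and projection maps
\[
\textstyle(y:Y)\times A(y)\longleftarrow Y\times\prod_{y:Y}A(y)\longrightarrow\prod_{y:Y}A(y).
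\]
\end{definition}

Thus we have points $\inl(y,a)$ and $\inr(f)$, and paths $\inl(y,f(y))=\inr(f)$. The construction is functorial in $A$, and for $Y=\two$ it is $A(0)*A(1)$. We need the Fubini map in the case where one of the two joins is ordered.

\begin{lemma}[{\cite[Lemma 34]{LW25}}]\label{lem:fubini}
For $Y:\RPinf$ and $A,B:Y\to\UU$, there is a function
\[
\Big(\ujoin_{y:Y}A(y)\Big)*\Big(\ujoin_{y:Y}B(y)\Big)\to\ujoin_{y:Y}\big(A(y)*B(y)\big).
\]
\end{lemma}

\begin{definition}
Let $A$ be a pointed type and $Y:\RPinf$. The \emph{unordered smash square} $A^{\wedge Y}$ is the cofibre of the projection
\[
(a:Y\to A)\times\ujoin_{y:Y}(a(y)=\pt)\longrightarrow(Y\to A).
\]
The \emph{diagonal} $\Delta^Y_A:A\to_\pt A^{\wedge Y}$ sends $a$ to the class of $\lambda y.\,a$. It is pointed by means of $\inr(\lambda y.\,\refl)$.
\end{definition}

This is Brunerie's unordered smash product~\cite{Brunerie17}, in a form noted in~\cite[Section IV]{LW25}. The total space of $(a=\pt)*(a'=\pt)$ over $A\times A$ is $A\vee A$, so $A^{\wedge\two}$ is $A\wedge A$ with its usual diagonal. A pointed map $g:A\to_\pt B$ induces $g^{\wedge Y}:A^{\wedge Y}\to_\pt B^{\wedge Y}$, which is $g\wedge g$ for $Y=\two$. By construction we have, for all $a:A$,
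\begin{gather}
g^{\wedge Y}(\Delta^Y_A(a))=\Delta^Y_B(g(a)),\label{eq:natural}\\
\ujoin_{y:Y}(a=\pt)\to(\Delta^Y_A(a)=\pt).\label{eq:vanish}
\end{gather}

The spheres to which we will apply this construction are the following.

\begin{definition}
For $X:\RPinf$, the \emph{twisted spheres} are $\sphere{1}_X\coloneqq\Sigma X$ and $\sphere{r+1}_X\coloneqq\Sigma X\wedge\sphere{r}_X$.
\end{definition}

\begin{lemma}\label{lem:twisted}
For all $X:\RPinf$ we have $\sphere{r}_X\simeq_\pt\Sigma(X^{*r})$.
\end{lemma}
\begin{proof}
Let $B$ be pointed and let $X_+\coloneqq X+\one$. Since $\Sigma X$ is the cofibre of $X_+\to_\pt\two$, the type $\Sigma X\wedge B$ is the cofibre of $X_+\wedge B\to B$. Here $X_+\wedge B$ is the cofibre of the section $X\to X\times B$ of the projection, so the pushout of $X\leftarrow X\times B\to X_+\wedge B$ is contractible. Pasting pushouts gives $\Sigma X\wedge B\simeq_\pt X*B$. For $B=\Sigma A\simeq\two*A$, associativity and commutativity of the join turn this into $\Sigma(X*A)$. Now use induction on $r$.
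\end{proof}

In particular, $\sphere{r}_X$ is an $r$-sphere. We identify $\sphere{r}_\two$ with $\sphere{r}$.

\subsection{Steenrod squares}

We use the following results of~\cite[Theorem 1 and Section III]{LW25}. There are pointed additive maps $\Sq^i:K_j\to_\pt K_{j+i}$ which commute with looping and satisfy the Cartan formula. We have $\Sq^0=\mathsf{id}$, and on $K_j$ we have $\Sq^j(a)=a\smile a$ and $\Sq^i=0$ for $i>j$. For $p<2k$, the Adem relation reads
\begin{equation}\label{eq:adem}
\Sq^p\Sq^k=\sum_{0\leq i\leq p/2}\binom{k-i-1}{p-2i}\Sq^{p+k-i}\Sq^i.
\end{equation}
Finally, the unordered cup product is a family of maps $\mathsf{cup}_Y:K_j^{\wedge Y}\to_\pt K_{2j}$ satisfying
\begin{equation}\label{eq:power}
\mathsf{cup}_Y(\Delta^Y(a))=\sum_{i=0}^j\Sq^i(a)\smile t(Y)^{j-i}.
\end{equation}
The coefficients of such an expression are determined by the function of $Y$ which it defines~\cite[Lemma 15]{LW25}.

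\section{The Hopf invariant}
\label{sec:hopf}

Let $n\geq2$ and $f:\sphere{2n-1}\to_\pt\sphere{n}$. There is a cofibre sequence
\[
\sphere{n}\xrightarrow{\ i\ }C_f\xrightarrow{\ \pi\ }\sphere{2n}.
\]
The reduced cohomology of $C_f$, with coefficients $\bZ$ or $\bZ/2$, is free on a class $\alpha$ of degree $n$ which restricts to the generator along $i$, and a class $\omega$ of degree $2n$ pulled back from the generator along $\pi$. The \emph{Hopf invariant} $H(f):\bZ$ is defined by $\alpha^2=H(f)\,\omega$. It is a homomorphism $\pi_{2n-1}(\sphere{n})\to\bZ$, and for even $n$ its image contains $2$~\cite[Propositions 5.4.3 and 5.4.4]{Brunerie16}.

Classically, an $n$-dimensional real division algebra gives a map $\RP{n-1}\times\RP{n-1}\to\RP{n-1}$ lying over $\otimes$, called an axial map. The next theorem says that, for certain cohomology theories, a map of Hopf invariant one is as good as an axial map. Call a pointed type \emph{two-stage of height $d$} if it is equivalent to the fibre of a pointed map between finite products of types $K_j$ with $j\leq d$.

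\begin{theorem}[Axial theorem]\label{thm:axial}
Let $n\geq3$, and suppose that some $f:\sphere{2n-1}\to_\pt\sphere{n}$ has $H(f)=1$. Let $E$ be two-stage of height $2n-4$, and let $h:\RPinf\to E$ be null on $\RP{n-1}$. Then $(X,Y)\mapsto h(X\otimes Y)$ is merely null on $\RP{n-1}\times\RP{n-1}$.
\end{theorem}

We postpone the proof to Section~\ref{sec:axial}. In this section we construct a pair $(E,h)$ for which the conclusion fails whenever $n\geq16$ is a power of two.

\subsection{A two-stage cohomology theory}

Fix $n=2m$, where $m\geq8$ is a power of two. The first three Milnor primitives are
\begin{gather*}
Q_0\coloneqq\Sq^1,\qquad Q_1\coloneqq\Sq^2Q_0+Q_0\Sq^2,\\
Q_2\coloneqq\Sq^4Q_1+Q_1\Sq^4.
\end{gather*}
They have degrees $1$, $3$ and $7$, and they commute with looping. We take three of them because, in two variables, three derivations are linearly dependent.

\begin{lemma}\label{lem:relation}
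On $H^*(\RPinf\times\RPinf)=\bF[s,t]$ we have
\[
Q_2+(s^4+s^2t^2+t^4)\,Q_1+(s^4t^2+s^2t^4)\,Q_0=0.
\]
\end{lemma}
\begin{proof}
For $k\geq2$ a power of two, let $\partial_k$ be the derivation with $\partial_k(v)=v^k$ for $v\in\{s,t\}$. The Cartan formula gives $Q_0=\partial_2$. It also says that $\Sq\coloneqq\sum_i\Sq^i$ is the ring map with $\Sq(v)=v+v^2$. We claim that
\[
\Sq\circ\partial_k=(\partial_k+\partial_{2k})\circ\Sq.
\]
Indeed, both sides are additive maps $L$ with $L(pq)=L(p)\Sq(q)+\Sq(p)L(q)$, and both send $v$ to $v^k+v^{2k}$. The part of this identity which raises degrees by $2k-1$ is $\Sq^k\partial_k+\partial_k\Sq^k=\partial_{2k}$. Hence $Q_1=\partial_4$ and $Q_2=\partial_8$.

The operator in the statement is therefore a derivation. It sends $s$ to
\[
s^8+(s^8+s^6t^2+s^4t^4)+(s^6t^2+s^4t^4)=0,
\]
and by symmetry it sends $t$ to $0$.
\end{proof}

\begin{definition}
Let $\widetilde R$ be the fibre of
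\[
Q\coloneqq(Q_0,Q_1,Q_2):K_{n+2}\to_\pt K_{n+3}\times K_{n+5}\times K_{n+9}.
\]
We put $R\coloneqq\Omega^2\widetilde R$ and $R(B)\coloneqq\lVert B\to R\rVert_0$.
\end{definition}

The type $R$ is the fibre of a map $K_n\to_\pt K_{n+1}\times K_{n+3}\times K_{n+7}$. Thus it is $(n-1)$-connected and two-stage of height $n+7$. By Lemma~\ref{lem:dim}(a),
\begin{equation}\label{eq:Rvanish}
R(\RP{n-1})=0.
\end{equation}
The set $R(B)=\pi_2(B\to\widetilde R)$ is an abelian group. The long exact sequence of homotopy groups gives an exact sequence, natural in $B$,
\begin{multline}\label{eq:exact}
H^{n-1}(B)\xrightarrow{Q}(H^n\oplus H^{n+2}\oplus H^{n+6})(B)\xrightarrow{J}R(B)\\
\xrightarrow{\rho_2}H^n(B)\xrightarrow{Q}(H^{n+1}\oplus H^{n+3}\oplus H^{n+7})(B).
\end{multline}

\begin{lemma}\label{lem:four}
There is a natural homomorphism $\rho_4:R(B)\to H^n(B,\bZ/4)$ which reduces to $\rho_2$ and satisfies $\rho_4(J(p_0,p_1,p_2))=2p_0$. Here $2$ denotes the map induced by the inclusion $\bZ/2\to\bZ/4$.
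\end{lemma}
\begin{proof}
The fibre $F$ of $\Sq^1:K_{n+2}\to_\pt K_{n+3}$ is an $(n+1)$-connected $(n+2)$-type. Hence it is $K(G,n+2)$ for an extension $G$ of $\bZ/2$ by $\bZ/2$. If the extension were split, then $F\to K_{n+2}$ would have a pointed section, and $\Sq^1$ would be zero on $K_{n+2}$. By looping it would be zero on $K_1$, contradicting $t^2\neq0$. So twice a lift of $1$ to $G$ is the non-zero element of the kernel, and $G\cong\bZ/4$. Projection to the first factor gives a map from the fibre sequence of $\widetilde R$ to that of $F$ which is the identity on $K_{n+2}$. It induces $\rho_4$, and the two properties follow from the resulting map of long exact sequences.
\end{proof}

Powers of $\CPinf$ have no cohomology in odd degrees. For these types, $J$ is therefore injective and $\rho_2$ is surjective. Choose $\ell\in R(\CPinf)$ with $\rho_2(\ell)=c^m$. A class $x\in H^2(B,\bZ)$ is a homotopy class of maps $B\to\CPinf$, so we may define $\ell(x)\coloneqq x^*\ell\in R(B)$. We now measure how far this operation is from being additive.

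\begin{lemma}\label{lem:defect}
There are polynomials $p_1,p_2$ in the ideal $(x^m,y^m)$ of $\bF[x,y]$ such that, for all $B$ and all $x,y\in H^2(B,\bZ)$,
\[
\ell(x+y)-\ell(x)-\ell(y)=J\big((xy)^{m/2},p_1(x,y),p_2(x,y)\big).
\]
\end{lemma}
\begin{proof}
Write $D(x,y)$ for the left side. By naturality, it suffices to treat the two projections $x,y$ of $\CPinf\times\CPinf$. As $m$ is a power of two, $\rho_2(D(x,y))=0$. Hence $D(x,y)=J(p_0,p_1,p_2)$ for homogeneous polynomials of degrees $m$, $m+1$ and $m+3$.

The class $\rho_4(\ell)$ reduces to $c^m$, so it is $\pm c^m$. Squaring the congruence $(x+y)^{m/2}\equiv x^{m/2}+y^{m/2}$ modulo $2$ gives
\[
(x+y)^m\equiv x^m+2(xy)^{m/2}+y^m\pmod 4.
\]
By Lemma~\ref{lem:four} we get $2p_0=2(xy)^{m/2}$ in $(\bZ/4)[x,y]$, and so $p_0=(xy)^{m/2}$.

Let $p$ be $p_1$ or $p_2$. Its degree is $d=m+e$ with $e\in\{1,3\}$. By its definition, $D$ is symmetric and satisfies the cocycle identity. Since $J$ is injective on powers of $\CPinf$, the polynomial $p$ is symmetric and
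\[
p(x,y)+p(x+y,z)=p(y,z)+p(x,y+z).
\]
Write $p=\sum_a\lambda_ax^ay^{d-a}$. We must show that $\lambda_a=0$ whenever $a+b=d$ and $a,b<m$. These conditions give $a>e$. As $d$ is odd and $p$ is symmetric, we may assume that $b$ is odd. The coefficients of $x^ay^{b-1}z$ in the cocycle identity give
\[
\lambda_{d-1}\binom{d-1}{a}=b\,\lambda_a=\lambda_a.
\]
Over $\bF$ we have $(1+x)^{d-1}=(1+x^m)(1+x)^{e-1}$, which has no term $x^a$ with $e-1<a<m$. Hence $\lambda_a=0$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
There exists $h:\RPinf\to R$ such that $(X,Y)\mapsto h(X\otimes Y)$ is not null on $Z\coloneqq\RP{n-1}\times\RP{n-1}$.
\end{proposition}
\begin{proof}
Let $\beta:H^1(B)\to H^2(B,\bZ)$ be the Bockstein homomorphism of $\bZ\to\bZ\to\bZ/2$. Its reduction modulo $2$ is the Bockstein of $\bZ/2\to\bZ/4\to\bZ/2$. This extension does not split, so the reduction of $\beta t\in H^2(\RPinf,\bZ)$ is non-zero, and therefore equals $t^2$.

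Let $h$ represent $\ell(\beta t)$. By~\eqref{eq:tensor}, the map in the statement represents $\ell(\beta s+\beta t)\in R(Z)$. The classes $\ell(\beta s)$ and $\ell(\beta t)$ are pulled back from the factors of $Z$, so they vanish by~\eqref{eq:Rvanish}. By Lemma~\ref{lem:cohomology},
\[
H^*(Z)=\bF[s,t]/(s^{2m},t^{2m}),
\]
and in this ring $p_1(s^2,t^2)=p_2(s^2,t^2)=0$. Lemma~\ref{lem:defect} now gives
\[
\ell(\beta s+\beta t)=J(s^mt^m,0,0).
\]
Suppose that this is zero. By~\eqref{eq:exact}, some $z\in H^{n-1}(Z)$ has $Q_0z=s^mt^m$ and $Q_1z=Q_2z=0$. The relation of Lemma~\ref{lem:relation} passes to the quotient $H^*(Z)$. Applied to $z$, it says
\[
s^{m+4}t^{m+2}+s^{m+2}t^{m+4}=0.
\]
This is false, because $m+4<2m$.
\end{proof}

The last inequality fails exactly when $n\leq8$, which is how the bound in Theorem~\ref{thm:main} arises.

\subsection{Proving the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
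Both conclusions are decidable, so we may argue by contradiction.

For (H), suppose that $H(f)$ is odd, so that $\Sq^n\alpha=\omega\neq0$ modulo $2$. We begin with Adem's argument. If $n$ is not a power of two, write $n=p+k$, where $p$ is a power of two and $k$ is a positive multiple of $2p$. Then $\binom{k-1}{p}$ is odd. By~\eqref{eq:adem}, $\Sq^n$ is a sum of composites $\Sq^{n-i}\Sq^i$ with $0<i<n$. Each of these kills $\alpha$ because $H^{n+i}(C_f)=0$, a contradiction.

It remains to exclude powers of two $n\geq16$. The image of $H$ is a subgroup containing $2$ and an odd number, so we may assume that $H(f)=1$. The type $R$ is two-stage of height $n+7\leq2n-4$. The map $h$ of Proposition~\ref{prop:obstruction} is merely null on $\RP{n-1}$ by~\eqref{eq:Rvanish}. That proposition therefore contradicts Theorem~\ref{thm:axial}.

For (S), we may assume that $n\geq2$. We have $N\geq n$, since otherwise $\Sq^n$ vanishes on $K_N$. By the Freudenthal theorem, suspension $\pi_{2n-1}(\sphere{n})\to\pi_{N+n-1}(\sphere{N})$ is surjective. Hence $C_f\simeq\Sigma^{N-n}C_{f'}$ for some $f':\sphere{2n-1}\to_\pt\sphere{n}$. By stability, $\Sq^n$ is non-zero on $H^n(C_{f'})$. So $H(f')$ is odd, and (H) applies.
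\end{proof}

\section{Unordered diagonals and the axial theorem}
\label{sec:axial}

We now prove Theorem~\ref{thm:axial}. Throughout this section, $n\geq3$ is arbitrary. The idea is that the sphere $(X\otimes Y)^{*n}$ is well approximated by the type of nullhomotopies of the $Y$-indexed diagonal of $\sphere{n}_X$. That type depends on $X$ only through the pointed type $\sphere{n}_X$, and a map of Hopf invariant one lets us untwist $\sphere{n}_X$ over $\RP{n-1}$. We first say what kind of approximation is meant.

\begin{definition}
Let $r\geq2$. A type $N$ is a \emph{near $r$-sphere} if there merely is a $(2r-2)$-connected map $\sphere{r}\to N$.
\end{definition}

A near $r$-sphere is $(r-1)$-connected, and its $r$th homotopy group is infinite cyclic. A map of near $r$-spheres therefore has a degree, whose absolute value is independent of basepoints and generators. We call the map \emph{odd} if this number is odd.

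Our main examples come from the Freudenthal theorem. Let $A$ be a pointed $n$-sphere and $B$ a pointed $2n$-sphere. Then $A\to_\pt B$ is merely $\Omega^n\sphere{2n}$, so it is a near $n$-sphere. Each of its path types is merely $\Omega^{n+1}\sphere{2n}$, and so is a near $(n-1)$-sphere.

\begin{lemma}\label{lem:extend}
Let $\phi:N\to N'$ be an odd map of near $r$-spheres, let $E$ be two-stage of height $2r-2$, and let $z:E$. Then every map $N\to(z=\pt)$ extends uniquely along $\phi$.
\end{lemma}
\begin{proof}
Call a type $T$ local if $\phi^*:(N'\to T)\to(N\to T)$ is an equivalence. Local types are closed under finite products and pullbacks, and hence under fibres and path types. So it suffices to show that $K_j$ is local for $j\leq2r-2$.

This is a proposition, so we may choose $(2r-2)$-connected maps $u:\sphere{r}\to N$ and $u':\sphere{r}\to N'$. Both induce equivalences on maps into $K_j$. By Lemma~\ref{lem:dim}(a) there is $\psi:\sphere{r}\to\sphere{r}$ with $u'\circ\psi=\phi\circ u$. Its degree is odd, so $\iota\circ\psi=\iota$. By~\eqref{eq:thom}, every map $\sphere{r}\to K_j$ is uniquely of the form $b+b'\smile\iota(-)$, where the second term is absent if $j<r$. Precomposition with $\psi$ is therefore homotopic to the identity, and so $\phi^*$ is an equivalence.
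\end{proof}

The approximation itself is the content of the next lemma, whose proof is given in Section~\ref{sec:nu}.

\begin{lemma}\label{lem:nu}
There is a family of odd maps, indexed by $X,Y:\RPinf$,
\[
\nu_{X,Y}:(X\otimes Y)^{*n}\to\big(\Delta^Y_{\sphere{n}_X}=0\big).
\]
\end{lemma}

For $X=\two$ this gives odd maps $\nu_Y:Y^{*n}\to(\Delta^Y_{\sphere{n}}=0)$. We untwist $\sphere{n}_X$ in two steps, and only the first looks at the map $f$.

\begin{lemma}\label{lem:trivial}
Let $f:\sphere{2n-1}\to_\pt\sphere{n}$ have $H(f)=1$. Then there merely is a family of equivalences $\sphere{2n}\simeq_\pt(\sphere{n})^{\wedge X}$ indexed by $(X,p):\RP{n-1}$.
\end{lemma}
\begin{proof}
Write $C$ for $C_f$. We claim that $i^{\wedge X}:(\sphere{n})^{\wedge X}\to C^{\wedge X}$ is $(3n-2)$-connected. It suffices to check this for $X=\two$, where the map is the composite
\[
\sphere{n}\wedge\sphere{n}\to C\wedge\sphere{n}\to C\wedge C.
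\]
Smash products preserve cofibre sequences, so these two maps are cobase changes of $\sphere{2n-1}\wedge\sphere{n}\to\one$ and $C\wedge\sphere{2n-1}\to\one$. Both sources are $(2n-1)$-fold suspensions of $(n-1)$-connected types, which proves the claim.

As $C$ has dimension at most $2n$, Lemma~\ref{lem:dim}(c) shows that the type of pointed lifts of $\Delta^X_C$ along $i^{\wedge X}$ is $(n-2)$-connected. By Lemma~\ref{lem:dim}(b), we may choose lifts
\[
\delta_{X,p}:C\to_\pt(\sphere{n})^{\wedge X}
\]
for all $(X,p):\RP{n-1}$. The type $(\delta_{X,p}\circ i=0)$ is a near $(n-1)$-sphere, so it too is $(n-2)$-connected. By Lemma~\ref{lem:dim}(b) again, we may choose such a path for all $(X,p)$. We obtain maps $a_{X,p}:\sphere{2n}\to_\pt(\sphere{n})^{\wedge X}$ with
\[
i^{\wedge X}\circ a_{X,p}\circ\pi=\Delta^X_C.
\]
To show that $a_{X,p}$ is an equivalence, we may assume that $X=\two$. The external square of $\alpha$ in $H^{2n}(C\wedge C,\bZ)$ pulls back to $\alpha^2$ along the diagonal, and to a generator along $i\wedge i$. Hence $\alpha^2=\pm\deg(a_{X,p})\,\omega$, and $a_{X,p}$ has degree $\pm1$.
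\end{proof}

\begin{lemma}\label{lem:untwist}
Under the same hypothesis, there merely is a family of odd maps $g_{X,p}:\sphere{n}_X\to_\pt\sphere{n}$ indexed by $(X,p):\RP{n-1}$.
\end{lemma}
\begin{proof}
Define a pointed map
\[
\gamma_X:\Sigma(X^{*n})\to_\pt\big(\sphere{n}\to_\pt(\sphere{n})^{\wedge X}\big)
\]
by sending $\north$ to $0$, $\south$ to $\Delta^X_{\sphere{n}}$, and $\merid(w)$ to $\nu_X(w)^{-1}$. To see that it is odd, we may choose a basepoint in $X^{*n}$. The suspension map $X^{*n}\to\Omega\Sigma(X^{*n})$ is then an isomorphism on $\pi_{n-1}$, and its composite with $\Omega\gamma_X$ is $\nu_X$ followed by an equivalence.

Combining $\gamma_X$ with Lemmas~\ref{lem:twisted} and~\ref{lem:trivial}, we get odd maps $\sphere{n}_X\to_\pt\Omega^n\sphere{2n}$ for all $(X,p):\RP{n-1}$. The map $\sphere{n}\to\Omega^n\sphere{2n}$ is $(2n-2)$-connected, and $\sphere{n}_X$ has dimension at most $n$. By Lemma~\ref{lem:dim}(c), each type of pointed lifts to $\sphere{n}$ is $(n-2)$-connected. Lemma~\ref{lem:dim}(b) gives a family of lifts. They are odd, since $\sphere{n}\to\Omega^n\sphere{2n}$ is an isomorphism on $\pi_n$.
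\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axial}]
The conclusion is a proposition, so we fix a family as in Lemma~\ref{lem:untwist}. Given $(X,p),(Y,q):\RP{n-1}$, we will construct a path $h(X\otimes Y)=\pt$. Write $g$ for $g_{X,p}$ and $\Delta$ for $\Delta^Y_{\sphere{n}_X}$. Let $\phi$ be the composite
\[
(X\otimes Y)^{*n}\xrightarrow{\nu_{X,Y}}(\Delta=0)\longrightarrow(g^{\wedge Y}\circ\Delta=0),
\]
where the second map applies $g^{\wedge Y}\circ(-)$. All three types are near $(n-1)$-spheres. To compute the degree of the second map, we may assume that $X=Y=\two$ and choose a path $\Delta=0$. The map is then identified with $\Omega^{n+1}(g\wedge g)$, which has degree $\deg(g)^2$. Hence $\phi$ is odd.

To say that $h$ is null on $\RP{n-1}$ is to give a map $W^{*n}\to(h(W)=\pt)$ for every $W:\RPinf$. Take $W=X\otimes Y$. By Lemma~\ref{lem:extend} with $r=n-1$, this map extends uniquely to
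\[
(g^{\wedge Y}\circ\Delta=0)\to(h(X\otimes Y)=\pt).
\]
It remains to give an element of the domain. For $a:\sphere{n}_X$, equation~\eqref{eq:natural} and the path $\nu_Y(q)$ yield
\[
g^{\wedge Y}(\Delta(a))=\Delta^Y_{\sphere{n}}(g(a))=\pt.
\]
So the pointed map $g^{\wedge Y}\circ\Delta$ is null, and hence equal to $0$. Apart from the family $g$, we made choices only in order to prove propositions. The resulting path is therefore a function of $(X,p)$ and $(Y,q)$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:nu}}
\label{sec:nu}

A direct definition of $\nu_{X,Y}$ would require induction over an iterated join and an iterated smash product at once. We avoid this by working on the product $(\Sigma X)^n$, where the Fubini map applies, and descending to $\sphere{n}_X$ afterwards. Write $[-]:(\Sigma X)^r\to\sphere{r}_X$ for the quotient map.

\begin{lemma}\label{lem:cover}
For $X,Y:\RPinf$, $r\geq1$ and $a:(\Sigma X)^r$, there is a function
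\[
(X\otimes Y)^{*r}\to\ujoin_{y:Y}([a]=\pt).
\]
\end{lemma}
\begin{proof}
Let $r=1$. An element of $X\otimes Y$ identifies $X$ with $Y$, so it suffices to construct an element of $\ujoin_{x:X}(a=\north)$ for each $a:\Sigma X$. At $\north$ we take $\inr(\lambda x.\,\refl)$, and at $\south$ we take $\inr(\lambda x.\,\merid(x)^{-1})$. Transport along $\merid(x_0)$ carries the first element to $\inr(\lambda x.\,\merid(x_0)^{-1})$. Both this and the second element are joined to $\inl(x_0,\merid(x_0)^{-1})$ by a path constructor, which completes the suspension induction.

For the inductive step, let $a_0:\Sigma X$ and $a:(\Sigma X)^r$. We have maps
\begin{align*}
(X\otimes Y)^{*(r+1)}&\to\Big(\ujoin_{y:Y}(a_0=\pt)\Big)*\Big(\ujoin_{y:Y}([a]=\pt)\Big)\\
&\to\ujoin_{y:Y}\big((a_0=\pt)*([a]=\pt)\big)\\
&\to\ujoin_{y:Y}\big(\langle a_0,[a]\rangle=\pt\big).
\end{align*}
The first comes from the cases $1$ and $r$, the second from Lemma~\ref{lem:fubini}, and the third from the definition of the smash product.
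\end{proof}

The descent is a variant of Cavallo's trick (see~\cite{Ljungstrom24}). In its basic form, this says that two pointed maps into a loop space are equal as soon as their underlying functions are.

\begin{lemma}\label{lem:descent}
Let $E$ be a pointed type and $h:\sphere{r}_X\to E$. If $h\circ[-]$ is null, then $h$ is null.
\end{lemma}
\begin{proof}
First consider a map $h:A\wedge B\to E$ with paths $\kappa(z):h\langle z\rangle=\pt$ for $z:A\times B$. Let $k:A\vee B\to A\times B$ be the inclusion, and put
\[
\theta(w)\coloneqq\ap_h(\push(w))\cdot\kappa(k(w)):h(\pt)=\pt.
\]
Then $\mu(w)\coloneqq\theta(\pt)^{-1}\cdot\theta(w)$ defines a pointed map $A\vee B\to_\pt\Omega E$. Set $\bar\mu(a,b)\coloneqq\mu(\inl(a))\cdot\mu(\inr(b))$. By Cavallo's trick, $\bar\mu\circ k$ and $\mu$ agree as pointed maps on each summand, so they are equal. The corrected paths $\kappa'(z)\coloneqq\kappa(z)\cdot\bar\mu(z)^{-1}$ thus satisfy
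\[
\ap_h(\push(w))\cdot\kappa'(k(w))=\theta(w)\cdot\mu(w)^{-1}=\theta(\pt).
\]
By pushout induction, $\theta(\pt)$ and $\kappa'$ define a nullhomotopy of $h$.

The lemma now follows by induction on $r$, the case $r=1$ being trivial. Given $h$ on $\Sigma X\wedge\sphere{r}_X$, the inductive hypothesis makes $h\langle a_0,-\rangle$ null for every $a_0$. The binary case then makes $h$ null.
\end{proof}

These lemmas will produce $\nu_{X,Y}$, but they say nothing about its degree, since we know nothing about the Fubini map. An argument of Borsuk--Ulam type shows that \emph{any} family of maps of this type is odd.

\begin{proof}[Proof of Lemma~\ref{lem:nu}]
Let $w:(X\otimes Y)^{*n}$. By Lemma~\ref{lem:cover} and~\eqref{eq:vanish}, the map $\Delta^Y_{\sphere{n}_X}\circ[-]$ is null. By Lemma~\ref{lem:descent}, the pointed map $\Delta^Y_{\sphere{n}_X}$ is null, and hence equal to $0$. This defines $\nu_{X,Y}(w)$.

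The absolute degree of $\nu_{X,Y}$ is a function from the connected type $\RPinf\times\RPinf$ to $\bN$, so it is constant. Suppose that it is even. With $\iota:\sphere{n}\to_\pt K_n$ the generator, put
\[
T_Y\coloneqq\big(\mathsf{cup}_Y\circ\iota^{\wedge Y}\circ\Delta^Y_{\sphere{n}}=0\big).
\]
This is a path type in $(\sphere{n}\to_\pt K_{2n})\simeq K_n$, so it is merely equivalent to $K_{n-1}$. The composite
\[
\tau_Y:Y^{*n}\xrightarrow{\nu_Y}(\Delta^Y_{\sphere{n}}=0)\longrightarrow T_Y
\]
is zero on $\pi_{n-1}$, because $\nu_Y$ has even degree and $\pi_{n-1}(T_Y)\cong\bZ/2$. As $Y^{*n}$ is an $(n-1)$-sphere, $\tau_Y$ is merely constant.

The inclusion of constant maps $T_Y\to(Y^{*n}\to T_Y)$ is an embedding. Indeed, by~\eqref{eq:thom} it is merely equivalent to the inclusion of a component $K_{n-1}\to K_{n-1}\times\bZ/2$. Its fibre over $\tau_Y$ is thus a merely inhabited proposition, and we obtain an element of $T_Y$ for every $Y$.

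For each $a:\sphere{n}$, the function $Y\mapsto\mathsf{cup}_Y(\Delta^Y(\iota(a)))$ is therefore zero. Comparing coefficients in~\eqref{eq:power} gives $\iota(a)=\Sq^0(\iota(a))=0$. So $\iota$ is null, a contradiction. Since parity is decidable, the degree is odd.
\end{proof}

This completes the proofs of Theorems~\ref{thm:axial} and~\ref{thm:main}.

\section{Finite complexes and the $7$-sphere}
\label{sec:seven}

The spheres $\sphere{0}$, $\sphere{1}$ and $\sphere{3}$ have explicit H-space structures in HoTT~\cite{HoTT13,BR18}. We do not have an explicit one for $\sphere{7}$. Its existence, however, concerns a single map between finite complexes, and it follows formally from known semantic results. The argument in this section takes place in a classical metatheory, and Theorem~\ref{thm:main} does not depend on it.

\begin{proposition}\label{prop:seven}
There is a closed term of HoTT which equips $\sphere{7}$ with an H-space structure.
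\end{proposition}
\begin{proof}
Let $\mathcal C$ be the $\infty$-category obtained from the category of contexts by inverting the homotopy equivalences. In its homotopy category, the morphisms between closed types are the closed functions modulo homotopy. By Kapulkin~\cite{Kapulkin17}, $\mathcal C$ is locally cartesian closed, with finite products given by product types. By Apol and Petrowitsch~\cite{AP25}, the empty type and pushout types provide it with finite colimits.

The $\infty$-category of finite spaces is freely generated by the point under finite colimits~\cite[Remark 1.4.2.6]{HA}. Hence there is a functor $\Phi$ from finite spaces to $\mathcal C$ which preserves finite colimits and sends the point to $\one$. It sends the $7$-sphere to $\sphere{7}$. The comparison map $\Phi(K\times L)\to\Phi(K)\times\Phi(L)$ is an equivalence when $K$ is a point. Both sides preserve finite colimits in $K$, the right side because $\mathcal C$ is cartesian closed. So $\Phi$ preserves finite products.

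Applying $\Phi$ to the multiplication of unit octonions gives a unital multiplication on $\sphere{7}$ in the homotopy category of $\mathcal C$. The unit, the multiplication and the two unit laws are then represented by closed terms.
\end{proof}

This argument carries classical maps into type theory. It gives no control over an arbitrary map given inside the theory, and it treats one dimension at a time. For both reasons, it cannot be used to import Theorem~\ref{thm:main}.

\section{The Hopf invariant and H-spaces}
\label{sec:hspaces}

We return to working inside HoTT. To pass from Theorem~\ref{thm:main} to H-spaces, we need the Hopf invariant of a Hopf fibration in any dimension.

\begin{lemma}\label{lem:hopf-fibration}
Let $n\geq2$, and let $F$ be a family of $(n-1)$-spheres over $\sphere{n}$ with total space $\sphere{2n-1}$. Then the projection $f:\sphere{2n-1}\to\sphere{n}$ has odd Hopf invariant.
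\end{lemma}
\begin{proof}
For $b:\sphere{n}$, let $\iota_b:\Sigma F(b)\to_\pt K_n$ be the non-zero map, and put $e(b)\coloneqq\iota_b(\south)$. The meridians give a nullhomotopy of $e\circ f$, so $e$ extends to $x:C_f\to K_n$. There is a map $\Sigma F(b)\to C_f$ sending $\north$ to the cone point, $\south$ to $i(b)$, and meridians to path constructors. Its composite with $x$ is $\iota_b$. Hence $x$ represents the non-zero class $\alpha\in H^n(C_f)$, and $e=x\circ i$ is not null.

For every $v:\Sigma F(b)$ we have an element of $(v=\south)*(v=\north)$: take $\inr(\refl)$ at $\north$, $\inl(\refl)$ at $\south$, and a path constructor over each meridian. This yields an element of
\[
(\iota_b(v)+e(b)=0)*(\iota_b(v)=0).
\]
The cup product factors through the smash product, so
\[
\iota_b(v)\smile\iota_b(v)=e(b)\smile\iota_b(v).
\]
If $\alpha^2=0$ modulo $2$, then the left side vanishes for all $b$ and $v$. By~\eqref{eq:thom} we get $e(b)=0$ for all $b$, a contradiction.
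\end{proof}

\begin{theorem}\label{thm:hspace}
It is provable in HoTT that, for all $r:\bN$, the sphere $\sphere{r}$ admits an H-space structure if and only if $r\in\{0,1,3,7\}$.
\end{theorem}
\begin{proof}
Let $\sphere{r}$ be an H-space, with $r\geq1$. The Hopf construction~\cite[Section 8.5.2]{HoTT13} gives a family of $r$-spheres over $\sphere{r+1}$ with total space $\sphere{r}*\sphere{r}\simeq\sphere{2r+1}$. By Lemma~\ref{lem:hopf-fibration} and Theorem~\ref{thm:main}, we have $r+1\in\{2,4,8\}$. For the converse, use the three known structures and the term given by Proposition~\ref{prop:seven}.
\end{proof}

By Lemma~\ref{lem:hopf-fibration}, it follows that all three dimensions allowed by (H) do occur. We also obtain an infinite family of non-trivial elements in the homotopy groups of spheres.

\begin{corollary}
If $r\geq1$ and $r\notin\{1,3,7\}$, then the Whitehead square $[\mathsf{id},\mathsf{id}]\in\pi_{2r-1}(\sphere{r})$ is non-zero.
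\end{corollary}
\begin{proof}
The product $\sphere{r}\times\sphere{r}$ is the cofibre of a map $\sphere{2r-1}\to\sphere{r}\vee\sphere{r}$, whose composite with the fold map is the Whitehead square~\cite[Section 3.3]{Brunerie16}. If the square vanished, the fold map would extend to a unital multiplication on $\sphere{r}$.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusion}

We have shown that Adams' theorem and the classification of spheres with an H-space structure hold in HoTT. Unordered joins turn a map of Hopf invariant one into a vanishing statement on $\RP{n-1}\times\RP{n-1}$, and three primary operations with one linear relation between them suffice to refute that statement for powers of two $n\geq16$.

Our treatment of $\sphere{7}$ shows that a multiplication can be defined but does not display one. A construction short enough to check by hand would be preferable. A formalisation of Theorem~\ref{thm:main} is another natural next step, since the Fubini map is already available in Cubical Agda~\cite{LW25}.

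Finally, the proof turns on the impossibility of untwisting $\sphere{n}_X$ over all of $\RP{n-1}$. Finding the largest $\RP{k}$ over which it can be untwisted is the homotopical core of the vector fields problem. Can the sharp bound be reached in HoTT by replacing $R$ with a type built in more stages?

\end{document}
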